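\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\mbi#1{\boldsymbol{#1}}
\def\e{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\begin{document}

\title[Ito-Maruyoshi-Okuda equations from the residue theorem]{Functional equations of Ito-Maruyoshi-Okuda from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the functional equations between the two Nekrasov partition functions of the $A_{1}$-singularity, conjectured by Ito-Maruyoshi-Okuda \cite{IMO} and first proved by Ohkawa \cite{O2}.
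After abelianization in the sense of Martin \cite{Ma}, every wall-crossing is the residue theorem in one variable.
The wall-crossing terms exponentiate to a universal series, which the binomial theorem determines.
\end{abstract}

\keywords{Nekrasov partition functions, Quiver varieties, Abelianization}

\subjclass[2020]{14D21, 53D20}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Nekrasov partition functions \cite{Nek} are generating series of equivariant integrals over moduli spaces of framed sheaves.
The singularity $\C^{2}/\{\pm1\}$ has two of them, one from the quotient stack and one from the minimal resolution.
In both cases the moduli spaces are quiver varieties of type $A_{1}^{(1)}$, and only the stability parameters differ \cite{N1,N3}.
For rank $r$ and $2r$ fundamental matters, Ito-Maruyoshi-Okuda \cite[(4.1), (4.2)]{IMO} conjectured functional equations between the two series.

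Ohkawa \cite{O2} proved the conjecture by Mochizuki's wall-crossing theory \cite{Mo}, in the form given by Nakajima-Yoshioka \cite{NY}.
That proof uses ADHM data with full flags, enhanced master spaces with their virtual cycles, and a recursion of iterated residues.
It also needs an integral over Hilbert schemes evaluated in \cite{O1}.
The method was extended to general framed quivers in \cite{O3}, and we know of no proof by another method.

Here we prove the same statement, Theorem \ref{main}, without any of these tools.
We use the equivariant localization formula, the description of quiver varieties by moment maps, and the ADHM description of the Hilbert scheme of points on $\C^{2}$.
No wall-crossing theorem is quoted.

Several of the ideas are known.
Passing to the maximal torus and crossing walls there goes back to Guillemin-Kalkman \cite{GK} and Martin \cite{Ma}.
Proposition \ref{martin} is Martin's integration formula, which Hausel-Proudfoot \cite{HP} adapted to hyperk\"ahler quotients, and we repeat their argument in the form we need.
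Sums over stable spanning trees are the Jeffrey-Kirwan residues of abelian quivers, see \cite{CS,OS}.
In physics, wall-crossing is attributed to residues at infinity by Hori-Kim-Yi \cite{HKY}, and Lee-Nekrasov \cite[Appendix C]{LN} use such residues, with a one-row example, for orbifolded instanton sums.
From \cite{O2} we take the use of transposition to reverse the sign of $\mbi\e$.
A degree count also disposes of the real roots in \cite{NY,O2}.

Our contribution is \S\ref{sec:proof}, and above all the treatment of the imaginary root.
After abelianization its wall splits into many hyperplanes, and each of them contributes a constant factor.
These constants need not be computed directly.

After an outline in \S\ref{sec:outline}, we state the theorem in \S\ref{sec:conj}, reduce the integrals to sums over trees in \S\ref{sec:abel}, and give the proof in \S\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

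\section{Outline of the paper}
\label{sec:outline}

We replace the gauge group $\GL(V_{0})\times\GL(V_{1})$ by its diagonal torus.
A stability parameter $\eta$ then has one entry for each basis vector of $V_{0}\oplus V_{1}$, and each set $S$ of basis vectors defines a wall $\sum_{i\in S}\eta_{i}=0$.
The integrand is an explicit rational function of the Chern roots $x_{i}$.
To find the jump across the wall, we add $\hbar$ to the roots in $S$ and take the residue at $\hbar=\infty$ (Proposition \ref{wc}).

Suppose that $S$ has $j$ more vectors in $V_{1}$ than in $V_{0}$.
Then the integrand has order $\hbar^{4j(k-j)}$, where $k$ is the first Chern class.
The sign of $k$ in Theorem \ref{main} lets us cross only walls with $kj\le0$, so only those with $j=0$ contribute.
For these the jump is a constant times the integral for the complement of $S$.
Hence the two partition functions differ by the exponential of a universal series (Theorem \ref{univ}).
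We read off this series from a rank one example in which a single fixed point contributes in each degree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ito-Maruyoshi-Okuda conjecture}
\label{sec:conj}

\subsection{ADHM data}

Let $W=W_{0}\oplus W_{1}$ and $V=V_{0}\oplus V_{1}$ be $\Z_{2}$-graded Hermitian vector spaces of dimensions $(r_{0},r_{1})$ and $\mbi v=(v_{0},v_{1})$, with $r=r_{0}+r_{1}>0$.
Let $\mathbb M$ be the space of tuples $(B_{1},B_{2},z,w)$, where $B_{1},B_{2}\colon V\to V$ are odd and $z\colon W\to V$, $w\colon V\to W$ are even.
The group $G=\GL(V_{0})\times\GL(V_{1})$ acts on $\mathbb M$.
We have two maps from $\mathbb M$ to its Lie algebra $\mk g$, the second with Hermitian values:
$$
\mu=[B_{1},B_{2}]+zw,\qquad
\mu_{\R}=[B_{1},B_{1}^{\dagger}]+[B_{2},B_{2}^{\dagger}]+zz^{\dagger}-w^{\dagger}w.
$$
For $\mbi\zeta\in\R^{2}$ and a graded space $V'$, we put $\mbi\zeta(V')=\zeta_{0}\dim V'_{0}+\zeta_{1}\dim V'_{1}$.
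We always assume that $\mbi\zeta(V')\neq0$ for all non-zero graded subspaces $V'\subset V$.

\begin{defn}
\label{stab}
A point of $\mu^{-1}(0)$ is $\mbi\zeta$-stable if every graded subspace $V'\subset V$ preserved by $B_{1},B_{2}$ satisfies
$$
0\neq V'\subset\ker w\ \Rightarrow\ \mbi\zeta(V')<0,\qquad
\im z\subset V'\neq V\ \Rightarrow\ \mbi\zeta(V/V')>0.
$$
We write $M^{\mbi\zeta}(\mbi v)$ for the quotient of the set of $\mbi\zeta$-stable points by $G$.
\end{defn}

By \cite{K} and \cite[\S\S2--3]{N1}, this is a smooth variety, and
\begin{equation}
\label{kn}
M^{\mbi\zeta}(\mbi v)=L/K,\qquad L=\mu_{\R}^{-1}(-\mbi\zeta)\cap\mu^{-1}(0),\quad K=U(V_{0})\times U(V_{1}).
\end{equation}
Here $K$ acts freely on $L$, and $(-\mbi\zeta,0)$ is a regular value of $(\mu_{\R},\mu)$.

A torus $\tilde T$ with coordinates $t_{1}=e^{\e_{1}}$, $t_{2}=e^{\e_{2}}$, $e^{a_{1}},\dots,e^{a_{r}}$, $e^{m_{1}},\dots,e^{m_{2r}}$ acts on $\mathbb M$ by $(t_{1}B_{1},t_{2}B_{2},ze^{-\mbi a},t_{1}t_{2}e^{\mbi a}w)$, where $e^{\mbi a}$ is diagonal in a homogeneous unitary basis of $W$.
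The subgroup $t_{1}=t_{2}=e^{-a_{1}}=\dots=e^{-a_{r}}$ acts by scalar multiplication.
We put $\e_{+}=\e_{1}+\e_{2}$.
Let $\mc V=\mc V_{0}\oplus\mc V_{1}$ be the tautological bundle.
The equivariant class of the tangent bundle is the even part of
\begin{equation}
\label{tangent}
W^{\vee}\mc V+t_{1}t_{2}\mc V^{\vee}W-(1-t_{1})(1-t_{2})\mc V^{\vee}\mc V,
\end{equation}
where $t_{1},t_{2}$ count as odd.
In particular $\dim M^{\mbi\zeta}(\mbi v)$ is even.

\subsection{Integrations}
\label{subsec:int}

Let a compact torus $T$ act on an oriented manifold $Y$, with finitely many orbit types and compact fixed locus $Y^{T}$.
One puts $\int_{Y}\psi=\int_{Y^{T}}\psi/e(\mk N)$, where $\mk N$ is the normal bundle.
By the localization theorem \cite{AB}, this integral commutes with proper push-forward (cf.\ \cite[\S1]{HP}).
We use three standard consequences.
\begin{enumerate}
\item[(I1)] If $Y'\subset Y$ is the zero locus of a transverse invariant section of an oriented equivariant bundle $\mc E$, then $\int_{Y'}\psi=\int_{Y}\psi\,e(\mc E)$.
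\item[(I2)] If $\pi\colon Y'\to Y$ is an oriented equivariant fibre bundle with compact fibre of Euler number $\chi$, then $\int_{Y'}\pi^{\ast}\psi\,e(T_{\pi})=\chi\int_{Y}\psi$.
\item[(I3)] If a circle $C\subset T$ has compact fixed locus, we may use $Y^{C}$ in place of $Y^{T}$. Then only weights which are non-trivial on $C$ are inverted. Hence the integral commutes with the specialization of parameters along any homomorphism of tori $T'\to T$ whose image contains $C$.
\end{enumerate}

We identify the equivariant cohomology of $\tilde T$ with that of its maximal compact subgroup.
The variety $M^{\mbi\zeta}(\mbi v)$ is proper over the affine quotient $\mu^{-1}(0)/\!\!/G$, in which the scalars fix only the origin.
So $\int_{M^{\mbi\zeta}(\mbi v)}$ is defined.
It agrees with the integral of \cite[\S4.5]{O2}, which is given by push-forward to the affine quotient.

\subsection{Partition functions}

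We put $\mbi\zeta^{0}=(-1,-1)$ and $\mbi\zeta^{1}=(-1,\theta)$, where $v_{1}/(v_{1}+1)<\theta<1$.
For a non-zero graded subspace $V'\subset V$, we have
\begin{equation}
\label{sign}
\mbi\zeta^{1}(V')>0\ \text{ if }\dim V'_{1}>\dim V'_{0},\qquad \mbi\zeta^{1}(V')<0\ \text{ otherwise}.
\end{equation}
Thus the choice of $\theta$ does not matter.

The varieties $M^{\mbi\zeta^{0}}(\mbi v)$ and $M^{\mbi\zeta^{1}}(\mbi v)$ parametrize framed sheaves on $X_{0}=[\mathbb P^{2}/\{\pm1\}]$ and on the compactified minimal resolution $X_{1}$ respectively \cite{N2,N3}.
We do not use this interpretation, because in \cite[\S\S4.5--4.6]{O2} the integrals are defined on the quiver varieties, as follows.
For $k\in\frac12\Z$ and $\kappa=0,1$,
$$
Z^{k}_{X_{\kappa}}(\mbi\e,\mbi a,\mbi m,q)=\sum_{v_{1}-v_{0}=k+r_{1}/2}q^{v_{0}+r_{1}/4}\int_{M^{\mbi\zeta^{\kappa}}(\mbi v)}e(\mc F_{r}),\qquad
\mc F_{r}=\bigoplus_{f=1}^{2r}\mc V_{0}\otimes\frac{e^{m_{f}}}{\sqrt{t_{1}t_{2}}}.
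$$

\begin{thm}[{\cite[Theorem 3.3]{O2}}]
\label{main}
Put
$$
u_{r}=\frac{\e_{+}}{2\e_{1}\e_{2}}\Big(2\sum_{\alpha=1}^{r}a_{\alpha}+\sum_{f=1}^{2r}m_{f}\Big).
$$
Then
$$
Z^{k}_{X_{1}}(-\mbi\e,\mbi a,\mbi m,q)=
\begin{cases}
(1-(-1)^{r}q)^{u_{r}}Z^{k}_{X_{0}}(\mbi\e,\mbi a,\mbi m,q)&\text{if }k\ge0,\\
Z^{k}_{X_{0}}(-\mbi\e,\mbi a,\mbi m,q)&\text{if }k\le0.
\end{cases}
$$
\end{thm}

\subsection{Symmetry}

\begin{lem}
\label{dual}
In $\int_{M^{\mbi\zeta}(\mbi v)}e(\mc F_{r})$, replacing $\mbi\zeta$ by $-\mbi\zeta$ has the same effect as replacing $\mbi\e$ by $-\mbi\e$.
\end{lem}

\begin{proof}
The transposition $(B_{1},B_{2},z,w)\mapsto(B_{1}^{\vee},-B_{2}^{\vee},w^{\vee},z^{\vee})$ preserves the equation $\mu=0$ and exchanges the two conditions of Definition \ref{stab}.
It gives an equivariant isomorphism from $M^{\mbi\zeta}(\mbi v)$ with framing $W^{\vee}$ to $M^{-\mbi\zeta}(\mbi v)$ with framing $W$, and pulls $\mc V$ back to $\mc V^{\vee}\otimes t_{1}t_{2}$.
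In terms of Chern roots $x$, each of the $2rv_{0}$ factors $x+m_{f}-\e_{+}/2$ of $e(\mc F_{r})$ becomes $-(x-m_{f}-\e_{+}/2)$.
So reversing $\mbi\zeta$ amounts to reversing $\mbi a$ and $\mbi m$.
The integral is homogeneous in $(\mbi\e,\mbi a,\mbi m)$ of even degree $2rv_{0}-\dim M^{\mbi\zeta}(\mbi v)$, and the assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Abelianization}
\label{sec:abel}

\subsection{Spanning trees}

Consider a quiver with vertex set $N$ and arrow set $E$, with no arrow from a vertex to itself.
For $\eta\in\R^{N}$ and $S\subset N$, we put $\eta(S)=\sum_{i\in S}\eta_{i}$.
We assume that $\eta(N)=0$.
The hyperplanes $\eta(S)=0$ for $\emptyset\neq S\subsetneq N$ are called {\it walls}, and $\eta$ is {\it generic} if it lies on no wall.
For generic $\eta$, we consider the K\"ahler quotient
$$
Y^{\eta}=\Big\{b\in\C^{E}\ \Big|\ \sum_{\beta\text{ enters }i}|b_{\beta}|^{2}-\sum_{\beta\text{ leaves }i}|b_{\beta}|^{2}=-\eta_{i}\ \text{ for all }i\Big\}\Big/U(1)^{N},
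$$
where $g\in U(1)^{N}$ multiplies $b_{\beta}$ by $g_{j}g_{i}^{-1}$ for $\beta\colon i\to j$.
Summing the equations over $S$, we get
\begin{equation}
\label{flow}
\sum_{\beta\text{ enters }S}|b_{\beta}|^{2}-\sum_{\beta\text{ leaves }S}|b_{\beta}|^{2}=-\eta(S).
\end{equation}
Hence the support $\{\beta\mid b_{\beta}\neq0\}$ connects all the vertices.
So $U(1)^{N}/U(1)$ acts freely, and $Y^{\eta}$ is a complex manifold, possibly empty.

The torus $U(1)^{E}$ acts on $Y^{\eta}$, with equivariant parameters $c_{\beta}$.
We write $x_{j}-x_{i}$ for the equivariant first Chern class associated with the character $g_{j}g_{i}^{-1}$.
For $\beta\colon i\to j$, the coordinate $b_{\beta}$ is an invariant section of a line bundle of class
$$
\ell_{\beta}=x_{j}-x_{i}+c_{\beta}.
$$

Let $\tau\subset E$ be a spanning tree of the underlying graph.
For $\beta\in\tau$, let $H_{\beta}\subset N$ be the component of $\tau\setminus\{\beta\}$ which $\beta$ enters.
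We call $\tau$ {\it $\eta$-stable} if $\eta(H_{\beta})<0$ for all $\beta\in\tau$.
The equations $\ell_{\beta}=0$ for $\beta\in\tau$ have a solution $x_{\tau}$, unique up to a common translation.

\begin{lem}
\label{tree}
The diagonal circle $C\subset U(1)^{E}$ has compact fixed locus in $Y^{\eta}$.
For a polynomial $\psi$ in the differences $x_{j}-x_{i}$, we have
\begin{equation}
\label{treesum}
\int_{Y^{\eta}}\psi=\sum_{\tau\ \eta\text{-stable}}\frac{\psi(x_{\tau})}{\prod_{\beta\notin\tau}\ell_{\beta}(x_{\tau})}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that the support of $b$ contains a cycle.
The product of the $b_{\beta}^{\pm1}$ around it is non-zero and $U(1)^{N}$-invariant.
It is rescaled non-trivially by $U(1)^{E}$, and also by $C$ if the cycle is oriented.

Thus the support of a $C$-fixed point has no oriented cycle.
For $\beta$ in the support, let $S$ be the set of vertices reached from the head of $\beta$ by oriented paths in the support.
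Then $\beta$ enters $S$ and no arrow of the support leaves $S$.
So $|b_{\beta}|^{2}\le-\eta(S)$ by \eqref{flow}, which proves compactness.

Likewise, the support of a $U(1)^{E}$-fixed point is a spanning tree $\tau$, and \eqref{flow} gives $|b_{\beta}|^{2}=-\eta(H_{\beta})$ for $\beta\in\tau$.
There is exactly one point with support $\tau$ if $\tau$ is $\eta$-stable, and none otherwise.
The $b_{\beta}$ with $\beta\notin\tau$ are local coordinates at this point, so the tangent weights are the $\ell_{\beta}(x_{\tau})$.
\end{proof}

It is convenient to put the denominators into the integrand.
We write
$$
J^{\eta}_{N}(F)=\int_{Y^{\eta}}\psi\qquad\text{for}\quad F=\frac{\psi}{\prod_{\beta\in E}\ell_{\beta}}.
$$
For $S\subset N$, we write $J_{S}$ for the same operation on the full subquiver on $S$.

\subsection{Crossing one wall}

Let $x+\hbar1_{S}$ denote the substitution of $x_{i}+\hbar$ for $x_{i}$, for all $i\in S$.
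As usual, $\Res_{\hbar=\infty}$ is minus the coefficient of $\hbar^{-1}$ in the expansion at infinity.

\begin{prop}
\label{wc}
Let $N=S\sqcup S'$, and let $\eta$ lie on the wall $\eta(S)=0$ and on no other wall.
Let $\eta^{\pm}$ be nearby points with $\pm\eta^{\pm}(S)>0$.
Then
$$
J^{\eta^{+}}_{N}(F)-J^{\eta^{-}}_{N}(F)=J^{\eta}_{S}J^{\eta}_{S'}\Big(\Res_{\hbar=\infty}F(x+\hbar1_{S})\Big).
$$
This remains true when the $c_{\beta}$ are specialized to the weights of a torus whose image in $U(1)^{E}$ contains $C$.
\end{prop}

\begin{proof}
The restrictions of $\eta$ to $S$ and $S'$ are generic.
The substitution changes $\ell_{\beta}$ into $\ell_{\beta}+\hbar$ if $\beta$ enters $S$, into $\ell_{\beta}-\hbar$ if $\beta$ leaves $S$, and fixes the other $\ell_{\beta}$.
So the residue is a polynomial in $x$ and $c$ divided by these other $\ell_{\beta}$.
It is invariant under separate translations of the variables in $S$ and in $S'$.
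Hence the right hand side is defined, and the last assertion follows from the first by (I3).

A spanning tree is stable for just one of $\eta^{\pm}$ exactly when it has the form $\tau\cup\tau'\cup\{\beta\}$, where $\tau$ and $\tau'$ are $\eta$-stable spanning trees of $S$ and $S'$, and $\beta$ joins $S$ and $S'$.
Fix $\tau$ and $\tau'$, and let $R(\hbar)$ be the value of $F(x+\hbar1_{S})\prod_{\beta\in\tau\cup\tau'}\ell_{\beta}$ at $x=(x_{\tau},x_{\tau'})$.
The denominator of $R$ has one linear factor for each joining arrow $\beta$.
Their zeros are distinct, since the $c_{\beta}$ are independent variables.

If $\beta$ enters $S$, the tree $\tau\cup\tau'\cup\{\beta\}$ is $\eta^{-}$-stable, and its term in \eqref{treesum} is the residue of $R$ at the corresponding zero.
If $\beta$ leaves $S$, the tree is $\eta^{+}$-stable, and its term is minus the residue.
Thus $(\tau,\tau')$ contributes to the left hand side minus the sum of all finite residues of $R$, which is $\Res_{\hbar=\infty}R$.
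Summing over $\tau$ and $\tau'$ gives the formula.
\end{proof}

\subsection{Martin's formula}

We index a unitary basis of $V_{s}$ by a set $I_{s}$ for $s=0,1$, and put $I=I_{0}\sqcup I_{1}$.
We write $i\sim j$ when $i$ and $j$ have the same parity.
The matrix entries of $(B_{1},B_{2},z,w)$ are the arrows of a quiver on $I\sqcup\{\infty\}$, where the single vertex $\infty$ stands for all of $W$.
Then $\mathbb M=\C^{E}$.

From now on we specialize the $c_{\beta}$ to the weights of $\tilde T$.
This is allowed, because $\tilde T$ contains the scalars.
We put $x_{\infty}=0$, and extend $\eta\in\R^{I}$ by $\eta_{\infty}=-\eta(I)$.
The walls then correspond bijectively to the non-empty subsets of $I$.
We regard $\mbi\zeta$ as the generic point of $\R^{I}$ with entries $\zeta_{s}$ on $I_{s}$.

For polynomials $P_{0},P_{1}$ in one variable over $\Q[\mbi\e,\mbi a,\mbi m]$, let $P_{s}(\mc V_{s})$ be the product of the values of $P_{s}$ at the Chern roots of $\mc V_{s}$.
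We put
\begin{gather*}
\Delta_{I}=\frac{\prod_{i\sim j,\,i\neq j}(x_{i}-x_{j})\prod_{i\sim j}(x_{i}-x_{j}+\e_{+})}{\prod_{i\not\sim j}(x_{i}-x_{j}+\e_{1})(x_{i}-x_{j}+\e_{2})},\\
\varphi_{s}(x)=\frac{P_{s}(x)}{\prod_{\alpha}(x-a_{\alpha})(a_{\alpha}-x+\e_{+})},\qquad
F_{I}=\Delta_{I}\prod_{i\in I_{0}}\varphi_{0}(x_{i})\prod_{i\in I_{1}}\varphi_{1}(x_{i}).
\end{gather*}
Here $(i,j)$ runs over ordered pairs in $I$, and $\alpha$ runs over the basis of $W_{s}$.
The factors in the denominator of $F_{I}$ are precisely the $\ell_{\beta}$, so we can define
$$
Z^{\eta}_{I}=J^{\eta}_{I\sqcup\{\infty\}}(F_{I}).
$$

\begin{prop}[{cf.\ \cite{Ma,HP}}]
\label{martin}
We have
$$
\int_{M^{\mbi\zeta}(\mbi v)}P_{0}(\mc V_{0})P_{1}(\mc V_{1})=\frac{Z_{I}^{\mbi\zeta}}{v_{0}!\,v_{1}!}.
$$
\end{prop}

\begin{proof}
The equations of $Y^{\mbi\zeta}$ are the diagonal entries of $\mu_{\R}=-\mbi\zeta$.
Let $\mk m\subset\mk g$ be the space of Hermitian matrices with zero diagonal.
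By \eqref{kn}, the manifold $\widetilde M=L/U(1)^{I}$ has two descriptions.
It is the zero locus in $Y^{\mbi\zeta}$ of the transverse section $(\mu_{\R}+\mbi\zeta,\mu)$ of the bundle associated with $\mk m\oplus(\mk g\otimes t_{1}t_{2})$.
It is also a fibre bundle over $M^{\mbi\zeta}(\mbi v)$, whose fibre $K/U(1)^{I}$ has Euler number $v_{0}!\,v_{1}!$ and whose vertical tangent bundle is associated with $\sqrt{-1}\,\mk m$.

The sum $\mk m\oplus\sqrt{-1}\,\mk m$ is the off-diagonal part of $\mk g$.
We orient the two summands, which have even dimension, so that the sum has its complex orientation.
Then the two descriptions give $\widetilde M$ the same orientation.
Indeed, along $\widetilde M$ the complex bundle $\ker d\mu\subset TY^{\mbi\zeta}$ is an extension of $TM^{\mbi\zeta}(\mbi v)$ by the $G$-orbit directions $\mk m\oplus\sqrt{-1}\,\mk m$.
The map $\mk m\to\mk m$ induced by $d\mu_{\R}$ is positive definite, because $\tr(\xi\,d\mu_{\R}(\xi\cdot b))=2|\xi\cdot b|^{2}$ for $b\in L$ and Hermitian $\xi\in\mk g$.

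For $\psi=\prod_{s}\prod_{i\in I_{s}}P_{s}(x_{i})$, the rules (I2) and (I1) now give
$$
v_{0}!\,v_{1}!\int_{M^{\mbi\zeta}(\mbi v)}\psi
=\int_{\widetilde M}\psi\,e(\sqrt{-1}\,\mk m)
=\int_{Y^{\mbi\zeta}}\psi\,e(\mk m\oplus\sqrt{-1}\,\mk m)\,e(\mk g\otimes t_{1}t_{2}).
$$
The last two Euler classes are the two products in the numerator of $\Delta_{I}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We allow matter at both vertices, since this provides an easy example in \S\ref{subsec:one}.
Let $P_{0},P_{1}$ be monic with $\deg P_{0}+\deg P_{1}=2r$.
With $\nu=\deg P_{1}-2r_{1}$, we have expansions at infinity
$$
\varphi_{0}(x)=(-1)^{r_{0}}x^{-\nu}\Big(1+\frac{A_{0}}{x}+\cdots\Big),\qquad
\varphi_{1}(x)=(-1)^{r_{1}}x^{\nu}\Big(1+\frac{A_{1}}{x}+\cdots\Big).
$$
We fix $d=v_{1}-v_{0}$, and put
$$
A=A_{0}+A_{1},\qquad k=d+\frac{\nu}{4},\qquad
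Z^{\mbi\zeta}(q)=\sum_{v_{1}-v_{0}=d}q^{v_{0}}\int_{M^{\mbi\zeta}(\mbi v)}P_{0}(\mc V_{0})P_{1}(\mc V_{1}).
$$

\subsection{Expansions at infinity}

Put $\sigma_{i}=-1$ for $i\in I_{0}$ and $\sigma_{i}=1$ for $i\in I_{1}$, so that $\sigma(I)=d$.
For $S\subset I$, we put $D_{S}=\sum_{i\in S}\sigma_{i}x_{i}$.
We call a non-empty subset $S$ {\it balanced} if $\sigma(S)=0$.

With $y=x_{i}-x_{j}$, an unordered pair $\{i,j\}$ contributes to $\Delta_{I}$ the factor
$$
y^{2}(y^{2}-\e_{+}^{2})\ \text{ if }i\sim j,\qquad
\frac{1}{(y^{2}-\e_{1}^{2})(y^{2}-\e_{2}^{2})}\ \text{ if }i\not\sim j.
$$
In both cases this is $y^{4\sigma_{i}\sigma_{j}}(1+O(y^{-2}))$.
Hence for disjoint subsets $S,S'\subset I$,
\begin{equation}
\label{exp1}
\frac{\Delta_{S\sqcup S'}(x+\hbar1_{S})}{\Delta_{S}\Delta_{S'}}
=\hbar^{4\sigma(S)\sigma(S')}\Big(1+4\,\frac{\sigma(S')D_{S}-\sigma(S)D_{S'}}{\hbar}+O(\hbar^{-2})\Big).
\end{equation}
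We take $S'=I\setminus S$, so that $\sigma(S')=d-\sigma(S)$, and multiply by the factors $\varphi_{s}$.
This gives
\begin{equation}
\label{exp2}
F_{I}(x+\hbar1_{S})=O\big(\hbar^{4\sigma(S)(k-\sigma(S))}\big).
\end{equation}
When $S$ is balanced with $2p$ elements, it gives more precisely
\begin{equation}
\label{exp3}
F_{I}(x+\hbar1_{S})=(-1)^{rp}\Delta_{S}F_{I\setminus S}\Big(1+\frac{pA+4kD_{S}}{\hbar}+O(\hbar^{-2})\Big).
\end{equation}

\begin{lem}
\label{const}
Let $S$ be balanced with $2p$ elements.
For every generic parameter $\eta$ of the quiver on $S$, we have
$$
J^{\eta}_{S}(\Delta_{S})=\gamma_{p},\qquad J^{\eta}_{S}(\Delta_{S}D_{S})=0,
$$
where $\gamma_{p}\in\Q(\e_{1},\e_{2})$ depends only on $p$.
\end{lem}

\begin{proof}
Let $S=U\sqcup U'$, so that $\sigma(U')=-\sigma(U)$, and substitute $x+\hbar1_{U}$.
If $\sigma(U)\neq0$, then $\Delta_{S}=O(\hbar^{-4})$ by \eqref{exp1}, and $D_{S}=O(\hbar)$.
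If $\sigma(U)=0$, then $\Delta_{S}=\Delta_{U}\Delta_{U'}+O(\hbar^{-2})$, and $D_{S}$ does not involve $\hbar$.
In neither case is there a residue at infinity.
By Proposition \ref{wc}, both integrals are independent of $\eta$.

The quiver on $S$ and the function $\Delta_{S}$ depend only on $p$, which proves the first formula.
A permutation of $S$ exchanging the two parities preserves the quiver, its weights and $\Delta_{S}$, and it sends $D_{S}$ to $-D_{S}$.
This proves the second.
\end{proof}

\subsection{Wall-crossing formula}

We put $\lambda_{p}=-(-1)^{rp}p\gamma_{p}A$, and
$$
\Omega_{I}=\{\eta\in\R^{I}\mid\eta(S)<0\text{ for all }S\subset I\text{ with }k\,\sigma(S)>0\}.
$$
This is a convex open set containing $\mbi\zeta^{0}=(-1,\dots,-1)$.

\begin{prop}
\label{chamber}
For generic $\eta\in\Omega_{I}$, we have
\begin{equation}
\label{sum}
Z_{I}^{\eta}=\sum_{\{S_{1},\dots,S_{l}\}}\lambda_{|S_{1}|/2}\cdots\lambda_{|S_{l}|/2}\,Z^{\mbi\zeta^{0}}_{I\setminus(S_{1}\sqcup\dots\sqcup S_{l})}.
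\end{equation}
The sum runs over all unordered collections, including the empty one, of disjoint balanced subsets of $I$ with $\eta(S_{1}),\dots,\eta(S_{l})>0$.
\end{prop}

\begin{proof}
We use induction on $|I|$, with $d$ fixed.
The two sides agree at $\mbi\zeta^{0}$ and are locally constant off the walls.
We can join $\mbi\zeta^{0}$ to any generic point of $\Omega_{I}$ by a path in $\Omega_{I}$ which crosses one wall at a time.
So it suffices to compare the jumps at a point $\eta\in\Omega_{I}$ lying on exactly one wall $\eta(S)=0$.
By the definition of $\Omega_{I}$, we have $k\,\sigma(S)\le0$.

If $\sigma(S)\neq0$, the exponent in \eqref{exp2} is at most $-4$.
Then the left hand side does not jump, by Proposition \ref{wc}, and neither does the right hand side.

Let $S$ be balanced with $2p$ elements.
By Proposition \ref{wc}, \eqref{exp3} and Lemma \ref{const}, the left hand side jumps by $\lambda_{p}Z^{\eta}_{I\setminus S}$.
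The right hand side gains the collections containing $S$.
So it jumps by $\lambda_{p}$ times the right hand side of \eqref{sum} for $I\setminus S$.
We have $\sigma(I\setminus S)=d$, and $\eta$ restricts to a generic point of $\Omega_{I\setminus S}$.
Hence the two jumps agree by induction.
\end{proof}

The series $g(q)=-\sum_{p\ge1}p\gamma_{p}q^{p}/(p!)^{2}$ does not depend on $W$, $P_{0}$, $P_{1}$ or $d$.

\begin{thm}
\label{univ}
We have
\begin{align*}
Z^{\mbi\zeta^{1}}(q)&=Z^{\mbi\zeta^{0}}(q)&&\text{if }k\le0,\\
Z^{-\mbi\zeta^{1}}(q)&=\exp\big(A\,g((-1)^{r}q)\big)\,Z^{\mbi\zeta^{0}}(q)&&\text{if }k\ge0.
\end{align*}
\end{thm}

\begin{proof}
If $k\le0$, then by \eqref{sign} the parameter $\mbi\zeta^{1}$ lies in $\Omega_{I}$ and is negative on all balanced subsets.
Only the empty collection occurs in \eqref{sum}, and Proposition \ref{martin} gives the first formula.

If $k\ge0$, then $-\mbi\zeta^{1}$ lies in $\Omega_{I}$ and is positive on all balanced subsets.
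So every collection occurs.
We count ordered collections with $|S_{j}|=2p_{j}$, and divide by $l!$.
With $p=p_{1}+\dots+p_{l}$, this gives
$$
\frac{Z_{I}^{-\mbi\zeta^{1}}}{v_{0}!\,v_{1}!}
=\sum_{l\ge0}\frac{1}{l!}\sum_{\substack{p_{1},\dots,p_{l}\ge1\\ p\le\min(v_{0},v_{1})}}\ \prod_{j=1}^{l}\frac{\lambda_{p_{j}}}{(p_{j}!)^{2}}\cdot\frac{Z^{\mbi\zeta^{0}}_{I'}}{(v_{0}-p)!\,(v_{1}-p)!},
$$
where $I'$ has $v_{0}-p$ even and $v_{1}-p$ odd elements.
By Proposition \ref{martin}, this is the coefficient of $q^{v_{0}}$ in the second formula.
\end{proof}

\subsection{A rank one example}
\label{subsec:one}

\begin{prop}
\label{log}
We have $g(q)=\dfrac{\e_{+}}{2\e_{1}\e_{2}}\log(1-q)$.
\end{prop}

\begin{proof}
We take $W=W_{0}=\C$ with weight $a$, and
$$
d=0,\qquad P_{0}(x)=x-a-\e_{+},\qquad P_{1}(x)=x-a+\e_{2}.
$$
Then $\varphi_{0}=-1/(x-a)$ and $\varphi_{1}=x-a+\e_{2}$, so $k=1/4$ and $A=\e_{2}$.
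We compute both sides of the second formula in Theorem \ref{univ}.
Let $\mbi v=(p,p)$ with $p>0$.

Since $-\mbi\zeta^{1}(V)>0$, stability forces $w\neq0$ on $M^{-\mbi\zeta^{1}}(\mbi v)$.
Thus $w$ is a nowhere vanishing invariant section of $\mc V_{0}^{\vee}\otimes e^{a}t_{1}t_{2}$.
The Euler class of this bundle is $\pm P_{0}(\mc V_{0})$, which therefore vanishes.
Hence $Z^{-\mbi\zeta^{1}}(q)=1$.

For $\mbi\zeta^{0}$, stability means that $z(1)$ generates $V$ under $B_{1},B_{2}$.
Then $w=0$, and $V$ is the quotient of $\C[y_{1},y_{2}]$ by an ideal, with $B_{i}$ acting as $y_{i}$ \cite[Theorem 1.9, Proposition 2.8]{N2}.
The fixed points are monomial ideals, and the monomial $y_{1}^{i}y_{2}^{j}$ has weight $a-i\e_{1}-j\e_{2}$ in $\mc V$.
So $P_{1}(\mc V_{1})$ vanishes at a fixed point unless $y_{2}$ belongs to the ideal.
Only the ideal $(y_{1}^{2p},y_{2})$ remains.
There $\mc V=e^{a}\sum_{i=0}^{2p-1}t_{1}^{-i}$, and \eqref{tangent} equals $e^{-a}(t_{1}^{2p}+t_{2})\mc V$.
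The tangent space is thus
$$
e^{-a}t_{1}^{2p}\,\mc V_{0}+e^{-a}t_{2}\,\mc V_{1}.
$$
The first summand has weights $2\e_{1},4\e_{1},\dots,2p\e_{1}$, and the Euler class of the second cancels $P_{1}(\mc V_{1})$.
Therefore
$$
Z^{\mbi\zeta^{0}}(q)=\sum_{p\ge0}q^{p}\,\frac{\prod_{i=0}^{p-1}(-\e_{+}-2i\e_{1})}{p!\,(2\e_{1})^{p}}=(1+q)^{-\e_{+}/(2\e_{1})}.
$$
Theorem \ref{univ} now reads $1=\exp(\e_{2}\,g(-q))\,(1+q)^{-\e_{+}/(2\e_{1})}$, which is the assertion.
\end{proof}

\subsection{Functional equations}

Finally we take $P_{0}(x)=\prod_{f=1}^{2r}(x+m_{f}-\e_{+}/2)$ and $P_{1}=1$, so that the integrand is $e(\mc F_{r})$.
Then $\nu=-2r_{1}$, and $k=v_{1}-v_{0}-r_{1}/2$ is the number $k$ of Theorem \ref{main}.
We have $Z^{k}_{X_{\kappa}}(\mbi\e,\mbi a,\mbi m,q)=q^{r_{1}/4}Z^{\mbi\zeta^{\kappa}}(q)$, and
$$
A=\sum_{f=1}^{2r}\Big(m_{f}-\frac{\e_{+}}{2}\Big)+\sum_{\alpha=1}^{r}(2a_{\alpha}+\e_{+})=2\sum_{\alpha=1}^{r}a_{\alpha}+\sum_{f=1}^{2r}m_{f}.
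$$
For $k\le0$, Theorem \ref{univ} gives $Z^{k}_{X_{1}}=Z^{k}_{X_{0}}$, and we replace $\mbi\e$ by $-\mbi\e$.
For $k\ge0$, Lemma \ref{dual}, Theorem \ref{univ} and Proposition \ref{log} give
$$
Z^{k}_{X_{1}}(-\mbi\e,\mbi a,\mbi m,q)=q^{r_{1}/4}Z^{-\mbi\zeta^{1}}(q)=(1-(-1)^{r}q)^{u_{r}}Z^{k}_{X_{0}}(\mbi\e,\mbi a,\mbi m,q).
$$
This proves Theorem \ref{main}. \qed

\begin{rem}
If $|k|\le1/2$, the exponent in \eqref{exp2} is at most $-2$ whenever $\sigma(S)\neq0$.
So the proof of Proposition \ref{chamber} works with $\R^{I}$ in place of $\Omega_{I}$.
Hence both equations of Theorem \ref{main} hold for $k=\pm1/2$, as they do for $k=0$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
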